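\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SC}{\textnormal{\textsc{Shortcut}}}
\newcommand{\congest}{\textnormal{\textsf{CONGEST}}}

\title{A Short Proof of Parallel Reachability\\ in Almost Linear Work and Square Root Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jambulapati, Liu and Sidford proved that single source reachability in a digraph with $n$ vertices and $m$ edges can be solved with $\Ot(m)$ work and $n^{1/2+o(1)}$ depth, with high probability. We give a short, self-contained proof. The algorithm repeatedly samples pivots, joins each pivot by shortcuts to its balls of a random radius, and cuts the graph along the boundaries of these balls. The analysis rests on one lemma about a tournament and a two-term recurrence. It uses no fringe vertices, no low-diameter decomposition, and no tail bound beyond Markov's inequality. Changing one step of the algorithm lowers the depth to $\Ot(\sqrt n)$.
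\end{abstract}

\section{Introduction}

In \emph{single source reachability} we are given a digraph and a source $s$, and we must list the vertices to which $s$ has a path. Breadth first search (BFS) does this in linear time, but its parallel depth grows with the diameter, which can be $n-1$. Fineman \cite{Fin18} was the first to combine nearly linear work with polynomially smaller depth. Jambulapati, Liu and Sidford \cite{JLS19} then proved the following theorem and its distributed counterpart.

\begin{theorem}[Parallel Reachability \cite{JLS19}]\label{thm:main}
Single source reachability on digraphs with $n$ vertices and $m$ edges has a randomized parallel algorithm with $\Ot(m)$ work and $n^{1/2+o(1)}$ depth that succeeds with high probability.
\end{theorem}

\begin{theorem}[Distributed Reachability \cite{JLS19}]\label{thm:dist}
In the \congest\ model, on $n$-vertex digraphs of undirected diameter $D$, single source reachability can be solved with high probability in $\Ot(n^{1/2}+n^{1/3+o(1)}D^{2/3})$ rounds.
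\end{theorem}

Both theorems come from \emph{shortcuts}, which are extra edges that lower the diameter without changing reachability. Earlier proofs first analyze a sequential construction of shortcuts and then parallelize it by a substantial second argument. We analyze a parallel construction directly, in about two pages.

\paragraph{Paper Outline}
Sections~\ref{sec:results} and~\ref{sec:related} state the results and compare them with earlier work. Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:overview} explains the idea. Section~\ref{sec:parallel} contains the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:sharp} sharpens the bound, and Section~\ref{sec:dist} derives Theorem~\ref{thm:dist}.

\subsection{Our results}\label{sec:results}

We obtain Theorem~\ref{thm:main} from the following tradeoff.

\begin{theorem}[Parallel Diameter Reduction]\label{thm:diam}
Let $1\le L\le\lceil\log n\rceil$ be an integer and let $k=n^{1/L}$. With $\Ot(mk+nk^2)$ work and $\Ot(k2^L\sqrt n)$ depth one can compute $\Ot(nk)$ shortcuts that reduce the diameter to $O(2^L\sqrt n)$, with high probability.
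\end{theorem}

For $2\le K\le n$, the choice $L=\lceil\log_K n\rceil$ gives $k\le K$ and $2^L\le 2n^{1/\log K}$, which is the full tradeoff of \cite[Theorem~4]{JLS19}. For $K=\log n$ we get $\Ot(n)$ shortcuts and diameter $n^{1/2+o(1)}$, with $\Ot(m)$ work and $n^{1/2+o(1)}$ depth. One BFS from $s$ then proves Theorem~\ref{thm:main}.

The proof traces the factor $n^{o(1)}$ to one constant in a recurrence. A small change removes it.

\begin{theorem}[Square Root Depth]\label{thm:sharp}
With $\Ot(m)$ work and $\Ot(\sqrt n)$ depth one can compute $\Ot(n)$ shortcuts that reduce the diameter to $O(\sqrt n)$, and hence solve single source reachability, with high probability.
\end{theorem}

\subsection{Related Work}\label{sec:related}

\paragraph{Bounds.}
The early algorithms \cite{UY91,Spe97} pay polynomially more work for polynomially less depth. Fineman \cite{Fin18} reached depth $\Ot(n^{2/3})$ with $\Ot(m)$ work. The method of \cite{JLS19} has since been extended to shortest paths \cite{CFR20,HLMT26}. Ashvinkumar, Bernstein, Probst Gutenberg and Saranurak \cite{ABPS26} obtain $\Ot(m)$ work and depth $(n^\omega/m)^{1/(2\omega-2)}n^{o(1)}$, where $\omega$ is the matrix multiplication exponent. This beats $\sqrt n$ unless the graph is sparse. Sequentially, $\Ot(n)$ shortcuts giving diameter $O(\sqrt n)$ can be found in $m^{1+o(1)}$ time \cite{BDH26}. To our knowledge, Theorem~\ref{thm:sharp} is new for sparse graphs.

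\paragraph{Proofs.}
The simplest earlier proof of Theorem~\ref{thm:main} that we know has three parts.
\begin{enumerate}
\item The sequential construction of \cite[Section~4]{JLS19}. Its work and its diameter are bounded by separate arguments, the second using a square root potential. That argument is reorganized in \cite{ABPS26}.
\item The reduction to shallow graphs of Haeupler, Jiang and Saranurak \cite{HJS25}, which replaces the recursion on ``fringe'' vertices in \cite[Section~5]{JLS19}.
\item The parallel directed low-diameter decomposition of \cite{ABC24}, which that reduction calls.
\end{enumerate}
Here Lemma~\ref{lem:helper} bounds both the work and the diameter, a linear recurrence replaces the potential, and the few lines of Lemma~\ref{lem:torn} make parts 2 and 3 unnecessary.

\paragraph{Borrowed ideas.}
Pivots, bridges, random search radii and the repeated shortening of short paths come from \cite{Fin18}. The growing sampling rates and shrinking radius windows come from \cite{JLS19}, and our algorithm is essentially theirs with the fringe recursion removed. The comparison of two ancestors in Lemma~\ref{lem:helper}, and the fact that at most one sampled ancestor wins all its comparisons, are adapted from \cite[Section~4.3]{JLS19}. Our pieces are the nodes of the subproblem tree of \cite{ABPS26}. Lemma~\ref{lem:torn} is the usual estimate for cutting a ball of random radius, as in directed low-diameter decompositions \cite{BNW22,Li25}, which \cite{HJS25} brought to this problem. Section~\ref{sec:sharp} groups vertices by counts of sampled ancestors and descendants, as Bernstein and Chechik \cite{BC18} did for cycle detection, and applies a standard random shift.

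\section{Preliminaries}\label{sec:prelim}

\paragraph{Digraphs and paths:}
Digraphs may have cycles. We assume that $n$ exceeds a suitable constant and that the input has no isolated vertices, so $n\le 2m$. The distance $d(u,v)$ is the least number of edges on a path from $u$ to $v$, and the \emph{diameter} is the largest finite distance. A \emph{shortcut} is a pair $(u,v)$ with $d(u,v)<\infty$. Paths are simple and may consist of one vertex. For a path $Q$, put $d(v,Q)=\min_{q\in Q}d(v,q)$ and $d(Q,v)=\min_{q\in Q}d(q,v)$.

\paragraph{Parallel search:}
The set $B$ of vertices within distance $\rho$ from (or to) a vertex can be listed, with all incident edges, in $\Ot(\sum_{v\in B}(1+\deg v))$ work and $\Ot(\rho)$ depth. This is BFS run one layer at a time, with sorting to remove duplicates and a parallel search tree to hold the visited vertices. The degree counts edges in both directions.

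\paragraph{Miscellaneous:}
Logarithms are to base $2$, and $\Ot$ hides factors polylogarithmic in $n$. \emph{With high probability} (w.h.p.) means that the failure probability can be made smaller than any fixed power of $1/n$.

\section{Overview of Approach}\label{sec:overview}

The algorithm has $L$ levels. Level $i$ samples pivots at rate $k^i/n$ and cuts the graph along the boundaries of their balls. Follow a fixed path through this process. It breaks into pieces, and a piece that meets both balls of one pivot can be crossed by two shortcuts. At the last level this happens to every remaining piece, so we only have to count pieces.

Our main lemma says that the children of a piece, taken together, meet at most $2k$ balls of the next level in expectation. Each ball cuts a piece at most once. The number of pieces therefore grows by a factor $O(k)$ every \emph{two} levels, and ends at $2^{O(L)}k^{L/2}=2^{O(L)}\sqrt n$. Applied to a path with one vertex, the same lemma says that each vertex is searched at most $2k$ times per level in expectation. This bounds the work.

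To keep the depth small, the balls must have bounded radius. A path can then run out of an out-ball, or into an in-ball, which spoils the argument above. Fringe vertices were introduced to repair this. We leave it unrepaired: if the radius is drawn from a window about $kL$ times longer than the path, then with good probability it never happens. Longer paths are handled by repetition.

\section{Parallel Algorithm}\label{sec:parallel}

\subsection{Algorithm Description}

Given $L$ and $k=n^{1/L}$, set
\[
\beta=\lceil 24\cdot 2^L\sqrt n\,\rceil,\qquad
W=\lceil 32kL\beta\rceil,\qquad
p_i=k^i/n,\qquad
R_i=(L-i+1)W .
\]
Here $\beta$ is the target diameter, $W$ is the width of a radius window, and $p_i$ and $R_i$ are the sampling rate and the largest radius at level $i$. Note that $p_L=1$.

\medskip\noindent
\fbox{\begin{minipage}{0.96\linewidth}
\textbf{Algorithm} $\SC(G)$. Let $G_1=G$. At each level $i=1,\dots,L$, write $d_i$ for distance in $G_i$ and do the following.
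\begin{enumerate}
\item Choose $\rho_i$ uniformly among the $W$ integers in $(R_{i+1},R_i]$. Independently, make each vertex of $G_i$ a \emph{pivot} with probability $p_i$.
\item For all pivots $c$ in parallel, compute the \emph{out-ball} and the \emph{in-ball}
\[
B^+(c)=\{v: d_i(c,v)\le\rho_i\},\qquad B^-(c)=\{v: d_i(v,c)\le\rho_i\}.
\]
Output the shortcuts $(c,v)$ for $v\in B^+(c)$ and $(v,c)$ for $v\in B^-(c)$.
\item Obtain $G_{i+1}$ from $G_i$ by deleting every edge that has exactly one end in one of these balls, and every vertex that lies in $B^+(c)\cap B^-(c)$ for some pivot $c$.
\end{enumerate}
\end{minipage}}
\medskip

The shortcuts are not inserted into the graphs $G_i$, and distances involving a deleted vertex are infinite. The full algorithm repeats $G\leftarrow G\cup\SC(G)$ a total of $T=\Theta(\log n)$ times.

\subsection{Main Helper Lemma}

Fix a level $i$, and write $a\to b$ if $d_i(a,b)\le\rho_i$. A \emph{ball} always means one of the balls of step 2, two for each pivot. An edge of $G_i$ is \emph{torn} if it leaves an out-ball or enters an in-ball. On a path without torn edges, every out-ball occupies a suffix and every in-ball occupies a prefix, possibly empty.

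Let $Q$ be a path in $G_i$. Its \emph{load} is
\[
\ell_i(Q)=\#\{\text{pivots }c: d_i(c,Q)\le R_i\}+\#\{\text{pivots }c: d_i(Q,c)\le R_i\}.
\]
The load is at least the number of balls that meet $Q$, and it does not depend on $\rho_i$.

A vertex $a$ is an \emph{ancestor} of $Q$ if $a\to q$ for some $q\in Q$. It is a \emph{bridge} of $Q$ if also $q'\to a$ for some $q'\in Q$. Call $Q$ \emph{finished} if it has a torn edge or if some pivot is a bridge of $Q$. An unfinished path loses no vertex in step 3, since a vertex of $Q$ in $B^+(c)\cap B^-(c)$ would make $c$ a bridge. The deleted edges split it into paths of $G_{i+1}$, called its \emph{children}. A finished path has no children. Two facts hold.
\begin{enumerate}
\item[(a)] \emph{$Q$ has at most $1+\ell_i(Q)$ children.} Each ball meeting an unfinished $Q$ occupies a prefix or a suffix, so it cuts at most one edge of $Q$.
\item[(b)] \emph{Distinct children of $Q$ lie in distinct weakly connected components of $G_{i+1}$.} A ball that cuts an edge between two children contains one of them and misses the other, and no edge of $G_{i+1}$ crosses its boundary.
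\end{enumerate}

\begin{lemma}\label{lem:helper}
Let $i<L$, condition on the levels before $i$, and let $Q$ be a path in $G_i$. Then
\[
\E\Big[\sum_{Q'\text{ child of }Q}\ell_{i+1}(Q')\Big]\le 2k .
\]
\end{lemma}

\begin{proof}
Condition also on $\rho_i$, which fixes the set $A$ of ancestors of $Q$. Call a vertex $a$ a \emph{survivor} if $Q$ is unfinished and $d_{i+1}(a,q)\le R_{i+1}$ for some $q\in Q$. For this $q$ we have $a\to q$, because $G_{i+1}\subseteq G_i$ and $R_{i+1}<\rho_i$. In particular $a\in A$.

It suffices to show that the expected number of survivors is at most $1/p_i$. Indeed, each survivor reaches only one child by (b), and is a pivot at level $i+1$ with probability $kp_i$. So the first terms of the loads total at most $k$ in expectation. Reversing all edges gives the same bound for the second terms.

Order the vertices $a\in A$ by the position of the first $q\in Q$ with $a\to q$, breaking ties in a fixed way. For $a$ before $b$, say that $b$ \emph{beats} $a$ if $a\to b$, and that $a$ beats $b$ otherwise. This tournament on $A$ does not depend on the choice of pivots. We claim:
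\begin{quote}
$(*)$\quad If $Q$ is unfinished, a pivot $c$ beats $a$, and $a\to q\in Q$, then one of the balls of $c$ contains exactly one of $a$ and $q$.
\end{quote}
If $c$ comes after $a$, then $a\in B^-(c)$, while $B^-(c)$ misses $Q$ because $c$ is an ancestor but not a bridge. If $c$ comes before $a$, then $a\notin B^+(c)$. In this case $B^+(c)$ contains a vertex of $Q$ no later than $q$ and occupies a suffix of $Q$, so it contains $q$. This proves $(*)$.

Let $U_a$ be the event that no pivot beats $a$. No path of $G_{i+1}$ crosses the boundary of a ball, so by $(*)$ the vertex $a$ can survive only if $U_a$ holds. The event $U_a$ is independent of whether $a$ is a pivot. It holds for at most one pivot $a\in A$, since of any two, one beats the other. Hence
\[
p_i\,\E[\#\text{survivors}]\le\sum_{a\in A}p_i\Pr[U_a]
=\sum_{a\in A}\Pr[a\text{ is a pivot and }U_a]\le 1. \qedhere
\]
\end{proof}

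At level 1, every path has expected load at most $2np_1=2k$. If a vertex $v$ belongs to $G_{i+1}$, then the one-vertex path $v$ is unfinished at level $i$ and is its own child. A deleted vertex has load $0$. Lemma~\ref{lem:helper} therefore gives
\begin{equation}\label{eq:vertex}
\E[\ell_i(v)]\le 2k\qquad\text{for every vertex $v$ of $G$ and every level $i$.}
\end{equation}

\subsection{Work and Shortcut Bound}

\begin{lemma}\label{lem:work}
In expectation, $\SC(G)$ does $\Ot(mk)$ work and outputs at most $2kLn$ shortcuts, counted with repetition. Its depth is always $\Ot(k\beta)$.
\end{lemma}

\begin{proof}
At level $i$, a vertex $v$ lies in at most $\ell_i(v)$ balls. For each of them it accounts for one shortcut and $\Ot(1+\deg_G v)$ work, including the work of marking what step 3 deletes. Sampling and rebuilding the graph take $\Ot(m)$ further work per level. Now sum over $v$ and $i$ using \eqref{eq:vertex}. Each of the $L$ levels has depth $\Ot(R_1)=\Ot(k\beta)$.
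\end{proof}

\subsection{Diameter Bound}

\begin{lemma}\label{lem:torn}
Each edge of $G$ is torn at some level with probability at most $4kL/W$.
\end{lemma}

\begin{proof}
If an edge $(u,v)$ of $G_i$ leaves $B^+(c)$, then $\rho_i=d_i(c,u)$. If it enters $B^-(c)$, then $\rho_i=d_i(v,c)$. So, given $G_i$ and the pivots, at most $\ell_i(u)+\ell_i(v)$ of the $W$ equally likely values of $\rho_i$ tear the edge. Apply \eqref{eq:vertex} and sum over the levels.
\end{proof}

\begin{lemma}\label{lem:halve}
Let $P$ be a path in $G$ from $u$ to $v$ with at most $2\beta$ edges. With probability at least $1/2$, the distance from $u$ to $v$ in $G\cup\SC(G)$ is at most $\beta$.
\end{lemma}

\begin{proof}
The only \emph{piece} at level 1 is $P$, and the pieces at level $i+1$ are the children of the pieces at level $i$. Let $N_i$ be the expected number of pieces at level $i$, and put $N_0=1$. The pieces at level $i$ have expected total load at most $2kN_{i-1}$. For $i=1$ this was noted above, and for $i>1$ it is Lemma~\ref{lem:helper} applied to each piece at level $i-1$. By (a),
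\begin{equation}\label{eq:rec}
N_{i+1}\le N_i+2kN_{i-1}\qquad(1\le i<L).
\end{equation}
Since $N_0=N_1=1$ and $2\sqrt k+2k\le(2\sqrt k)^2$, induction gives $N_i\le(2\sqrt k)^i$. Thus
\[
N_1+\dots+N_L\le 2(2\sqrt k)^L=2\cdot 2^L\sqrt n\le\beta/12 .
\]
By Markov's inequality, there are more than $\beta/3$ pieces with probability at most $1/4$. By Lemma~\ref{lem:torn}, some edge of $P$ is torn with probability at most $2\beta\cdot 4kL/W\le 1/4$. Suppose that neither happens.

Every piece at level $L$ is finished, because each of its vertices is both a pivot and a bridge. So the finished pieces of all levels partition the vertices of $P$ into at most $\beta/3$ subpaths. Such a piece $Q$ has no torn edge, so some pivot $c$ of its level is a bridge of $Q$. Then $B^-(c)$ occupies a nonempty prefix of $Q$ and $B^+(c)$ occupies a nonempty suffix. Two shortcuts through $c$ therefore lead from the first vertex of $Q$ to the last, and one edge of $P$ leads on to the next subpath. The resulting walk from $u$ to $v$ has at most $\beta$ edges.
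\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diam}]
Fix $u\ne v$ such that $u$ reaches $v$, and let $Z=\lceil d(u,v)/\beta\rceil$ in the current graph. Cut a shortest path from $u$ to $v$ into $Z$ segments of at most $\beta$ edges, and form $\lfloor Z/2\rfloor\ge (Z-1)/2$ disjoint pairs of consecutive segments. By Lemma~\ref{lem:halve}, after the next call to $\SC$ each pair can be replaced by a single segment with probability at least $1/2$. So the new value $Z'$ satisfies $\E[Z'-1]\le\frac34(Z-1)$. After $T$ calls we have $\Pr[Z>1]\le n(3/4)^T$. A union bound over all pairs shows that the diameter is at most $\beta$ w.h.p.

By Lemma~\ref{lem:work}, the $T$ calls add $\Ot(nk)$ shortcuts in expectation. Each call thus runs on a graph with $m+\Ot(nk)$ edges in expectation, and the expected total work is $\Ot(mk+nk^2)$. The depth is $\Ot(k\beta)$.

To enforce the bounds on size and work, abandon a run when its next parallel step would exceed four times either bound, and restart from the input graph. By Markov's inequality, each run completes with probability at least $1/2$. So w.h.p.\ one of the first $O(\log n)$ runs completes. By a union bound, w.h.p.\ none of these runs completes with diameter above $\beta$.
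\end{proof}

This also completes the proof of Theorem~\ref{thm:main}.

\section{Removing the Subpolynomial Factor}\label{sec:sharp}

To prove Theorem~\ref{thm:sharp} we lower the coefficient $2k$ in \eqref{eq:rec} to $(1+1/L)k$. Take
\[
L=\Big\lfloor\frac{\log n}{2\log\log n}\Big\rfloor,\qquad
\beta=\lceil120\sqrt n\,\rceil,\qquad W=\lceil 32kL^2\beta\rceil,
\]
so that $k=n^{1/L}$ satisfies $L^2\le k\le\log^4 n$. Replace step 3 by the following step.
\begin{enumerate}
\item[$3'$.] Let $\phi(v)$ be the number of out-balls containing $v$ minus the number of in-balls containing $v$. Choose a fresh $\theta$ uniformly from $\{0,\dots,L-1\}$. The \emph{bucket} of an integer $j$ is $\lfloor(j+\theta)/L\rfloor$, and the bucket of $v$ is that of $\phi(v)$. Delete all torn edges, all edges between different buckets, and every vertex that lies in $B^+(c)\cap B^-(c)$ for some pivot $c$.
\end{enumerate}
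All definitions stay the same. Whether a path is finished does not depend on $\theta$.

\begin{lemma}\label{lem:sharp}
With step $3'$, a path $Q$ in $G_i$ has at most $1+\ell_i(Q)/L$ children in expectation over $\theta$, fact \textnormal{(b)} still holds, and Lemma~\ref{lem:helper} holds with $(L+1)k$ in place of $2k$.
\end{lemma}

\begin{proof}
A path without torn edges never leaves an out-ball or enters an in-ball. If such a path runs from $u$ to $v$, then
\begin{equation}\label{eq:phi}
\phi(v)-\phi(u)=\#\{\text{balls containing exactly one of $u$ and $v$}\}.
\end{equation}
In particular, $\phi$ is nondecreasing along an unfinished $Q$, and its total increase is at most $\ell_i(Q)$. The children therefore lie in distinct buckets, which gives (b). The buckets of integers $j\le j'$ differ by $(j'-j)/L$ in expectation, which gives the bound on the number of children.

Now follow the proof of Lemma~\ref{lem:helper} through $(*)$, whose proof does not involve step 3. Let $t(a)$ be the number of pivots that beat $a$. If $a$ survives, it has a path in $G_{i+1}$ to some $q\in Q$ with $a\to q$. This path has no torn edge and stays in one bucket. By $(*)$ and \eqref{eq:phi} we have $\phi(q)\ge\phi(a)+t(a)$, so $\phi(a)$ and $\phi(a)+t(a)$ share a bucket. Over the choice of $\theta$, this has probability $f(a)=\max\{0,1-t(a)/L\}$. Since $f(a)$ is independent of whether $a$ is a pivot,
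\[
p_i\,\E[\#\text{survivors}]\le\E\Big[\sum_{\text{pivots }a\in A}f(a)\Big].
\]
Suppose that $r$ terms of the last sum are positive. Among these $r$ pivots, one member of each pair beats the other, so their values $t(a)$ total at least $\binom r2$. The sum is therefore at most
\[
r-\frac1L\binom r2=\sum_{j=0}^{r-1}\Big(1-\frac jL\Big)\le\frac{L+1}2 .
\]
As before, each of the two terms of the load now contributes at most $(L+1)k/2$ in expectation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By Lemma~\ref{lem:sharp}, the bound \eqref{eq:vertex} grows by a factor of at most $L$. So do the work and size bounds in Lemma~\ref{lem:work} and the bound in Lemma~\ref{lem:torn}. The first two losses are logarithmic, and the larger $W$ cancels the third. The recurrence \eqref{eq:rec} becomes
\[
N_{i+1}\le N_i+(1+1/L)\,kN_{i-1}.
\]
Let $\lambda=1+\sqrt{(1+1/L)k}$. Then $\lambda^2\ge\lambda+(1+1/L)k$, so $N_i\le\lambda^i$. Since $\sqrt k\ge L$, we have $2\le\lambda\le\sqrt k\,(1+\frac{3}{2L})$, and hence
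\[
N_1+\dots+N_L\le 2\lambda^L\le 2e^{3/2}\sqrt n\le\beta/12 .
\]
The rest of the proofs of Lemma~\ref{lem:halve} and Theorem~\ref{thm:diam} applies unchanged, with $k=\Ot(1)$ and $\beta=O(\sqrt n)$.
\end{proof}

\section{Distributed Reachability}\label{sec:dist}

For completeness we derive Theorem~\ref{thm:dist}. This section follows \cite[Section~6]{JLS19}, which uses the skeleton graphs of \cite{UY91,Nan14,GU15}. In the \congest\ model, each edge carries $O(\log n)$ bits per round in each direction, and every vertex must learn whether $s$ reaches it. We use two standard facts.
\begin{itemize}
\item Any $M$ messages of $O(\log n)$ bits can be broadcast to all vertices in $O(M+D)$ rounds \cite{Pel00}.
\item Algorithms that each take at most $h$ rounds, and together send at most $M$ messages over each edge, can be run together in $\Ot(h+M)$ rounds w.h.p.\ \cite{Gha15}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
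Let $\alpha=\min\{\sqrt n,(n/D)^{2/3}\}$ and $h=\lceil n/\alpha\rceil$. Let $S$ contain $s$ and, independently, each other vertex with probability $\Theta(\alpha\log n/n)$. Let $H$ be the digraph on $S$ with an edge $(u,v)$ whenever $d(u,v)\le h$. Fix one path from $s$ to each reachable vertex. W.h.p.\ $|S|=\Theta(\alpha\log n)$, and $S$ meets every stretch of $h$ consecutive vertices on these paths. In that case $s$ reaches $v$ if and only if $d(u,v)\le h$ for some $u$ that $s$ reaches in $H$.

Run forward and backward searches of radius $h$ from all of $S$, in $\Ot(\alpha+h)$ rounds. Every vertex $v$ now knows the vertices $u\in S$ with $d(u,v)\le h$, and every vertex of $S$ knows its edges in $H$.

Next simulate the parallel algorithm on $H$, including the final BFS from $s$. Use $\Theta(\log n)$ calls and restarts, and enforce only the budget on shortcuts, since local work is free. The source broadcasts the random radii and shifts. Whenever a vertex joins a search, it broadcasts its own name and that of the search. From these messages, each vertex of $S$ knows all shortcuts, which of its edges have been deleted, and which searches it joins in the next layer. At the end, every vertex knows which vertices $s$ reaches in $H$.

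There are $\Ot(\alpha)$ messages in total, spread over $\sqrt\alpha\,n^{o(1)}$ layers. The number of rounds is therefore
\[
\Ot\big(\alpha+n/\alpha+D\sqrt\alpha\,n^{o(1)}\big)=\Ot\big(n^{1/2}+n^{1/3+o(1)}D^{2/3}\big). \qedhere
\]
\end{proof}

With the algorithm of Section~\ref{sec:sharp} there are only $\Ot(\sqrt\alpha)$ layers, and the bound improves to $\Ot(n^{1/2}+n^{1/3}D^{2/3})$.

\end{document}
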